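# Emergence of Einsteinian Deterministic Causality from Memoryless Stochastic Motions in Continuous Space and Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miao, Qian and Wu have argued that the entropy of a random walk on a line obeys a Hamilton-Jacobi equation (HJE) in the limit of large information extent, so that deterministic mechanics can be an emergent property. We prove that relativistic point mechanics emerges exactly in this way in every dimension $d\ge3$, and that it singles out one microscopic law. Among isotropic Markov motions at constant speed that are not confined to a line, the emergent Hamiltonian is Lorentz invariant if and only if the direction jumps at Poisson times with the Newtonian kernel $|v-w|^{2-d}$. The jump rate is the mass. With variable coefficients and absorption, the same motion yields the HJE of a charged particle in prescribed gravitational and electromagnetic fields. The limit holds beyond the finite-time singularity, and almost every observed endpoint has a deterministic history. Newtonian mechanics follows as the speed tends to infinity. Finally, for $d=3$ an imaginary information extent turns the Kolmogorov equation into Majorana's infinite-component wave equation.

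## I. Introduction

A limit theorem can produce a law that none of the models in the limiting sequence obeys [1]. When such a law is offered as the origin of a branch of physics, two questions follow. Does the law come out exactly? And how much does it say about the models beneath it?

Miao, Qian and Wu [2] proposed that deterministic causality is a law of this kind. They wrote the distribution of a random walk on a line as $e^{-\phi(x,t)/\epsilon}$, where $\epsilon^{-1}$ is the information extent. In suitable units, the limit $\epsilon\to0$ gives

$$
\frac{\partial\phi}{\partial t}+H\Big(\frac{\partial\phi}{\partial x}\Big)=0,\qquad H(y)=\log\big(p_+e^{y}+p_0+p_-e^{-y}\big),\tag{1}
$$

with step probabilities $p_\pm,p_0$. The Newtonian Hamiltonian $Vy+Dy^2$ appears under a further diffusion assumption. They also observed that Eq. (1) has a speed limit and that its solutions can become singular in finite time.

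This speed limit is not that of relativity, and no other choice of independent, identically distributed steps can make it so. A moment generating function that is finite everywhere is entire, whereas $\exp\sqrt{m^2+y^2}$ has branch points at $y=\pm im$. The velocity must therefore persist in time.

That *some* HJE emerges from a Markov motion is well understood [3–5], also for velocity-jump processes [6]. Its Hamiltonian is a principal eigenvalue and is usually known only implicitly. For a general isotropic scattering law in three dimensions, Gavassino [7] has recently expressed the dispersion relation through a continued fraction. He noted that each order of its expansion involves one more angular relaxation rate.

A relativistic Hamiltonian is known to arise from Kac's telegraph process on the line [8] and from the uniformly scattered flight in the plane [9]. In three dimensions uniform scattering fails. The flights of Refs. [10] succeed, but they carry a hidden clock, so their velocity is not Markovian. Serva [11] studied a velocity that diffuses on the sphere. He set as a goal a $3+1$ dimensional counterpart of the link between Kac's process and Dirac's equation [12]. In other approaches relativity is part of the input, through a noisy geodesic flow [13] or a postulated action weight [14].

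The present work finds the memoryless motion whose emergent mechanics is exactly relativistic and proves that it is unique (Theorem 1). It then derives from this motion the HJE, determinism and Hamilton's principle in general external fields (Theorems 2 and 3). To our knowledge these results are new for $d\ge3$, which we assume throughout. The longer proofs are in the appendices.

## II. A Hamilton-Jacobi equation under translational symmetry with isotropy

Let $\mathbb S$ be the unit sphere in $\mathbb R^d$ and $\nu$ its uniform probability measure. A *memoryless isotropic flight* is a motion $X(t)=\int_0^t v(s)\,ds$ in which $v(t)$ is a Feller Markov process on $\mathbb S$ with rotation-invariant transition probabilities. This includes jumps with any cross section, angular diffusion, and their mixtures. The flight is *confined to a line* if $v(t)=\pm v(0)$ almost surely for each $t$.

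The emergent Hamiltonian of the rescaled motion $\epsilon X(t/\epsilon)$ is

$$
H(y)=\lim_{t\to\infty}\frac1t\log\mathbb E\,e^{y\cdot X(t)},\qquad v(0)\sim\nu .\tag{2}
$$

The sphere is the smallest velocity space on which relativity can emerge. Indeed, suppose that the velocities lie in a closed subset $\mathcal V$ of the unit ball. Then $H(se)\le s\max_{v\in\mathcal V}e\cdot v$ for a unit vector $e$ and $s>0$. A relativistic $H$ has $H(se)/s\to1$, which forces $e\in\mathcal V$.

Define

$$
(Kf)(v)=\int_{\mathbb S}\frac{f(w)}{|v-w|^{d-2}}\,d\nu(w).\tag{3}
$$

Newton's shell theorem says that $K1=1$, so $K$ is a Markov kernel.

**Theorem 1.** *Consider a memoryless isotropic flight that is not confined to a line. Its Hamiltonian has the Lorentz-invariant form*

$$
H(y)=\sqrt{E_0^2+c^2|y|^2}-E_0,\qquad E_0\ge0,\ c>0,\tag{4}
$$

*if and only if the generator of $v(t)$ is $m(K-1)$ for some $m>0$. In that case $c=1$ and $E_0=m$.*

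For $d=3$ the rule is simple. At rate $m$, the velocity jumps to a point of the sphere at a distance $|v-w|$ that is uniform on $[0,2]$, with uniform azimuth. For $d=1$ and $d=2$, formula (3) reduces to the two known models [8,9].

### A. Newton's kernel yields the mass shell

Let $|b|<1$, $v\in\mathbb S$ and $R>1$. The function $x\mapsto|x-Rv|^{2-d}$ is harmonic near the closed unit ball. Apply Poisson's formula at $x=b$ and let $R\downarrow1$. Since $|w-Rv|^2=(R-1)^2+R|w-v|^2$, monotone convergence gives

$$
\int_{\mathbb S}\frac{1-|b|^2}{|w-b|^{d}}\,\frac{d\nu(w)}{|w-v|^{d-2}}=\frac{1}{|v-b|^{d-2}}.\tag{5}
$$

Given $y\in\mathbb R^d$, put $E=\sqrt{m^2+|y|^2}$ and $b=y/(E+m)$. Then

$$
\frac{|v-b|^2}{1-|b|^2}=\frac{E-y\cdot v}{m},\tag{6}
$$

and Eq. (5) becomes

$$
mKh_y=(E-y\cdot v)\,h_y,\qquad h_y(v)=(E-y\cdot v)^{-d/2}.\tag{7}
$$

Thus $[m(K-1)+y\cdot v]h_y=(E-m)h_y$. By the Feynman-Kac formula,

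$$
\mathbb E\big[e^{y\cdot X(t)}h_y(v(t))\big]=e^{(E-m)t}\,\mathbb E\,h_y(v(0)).
$$

Since $h_y$ lies between two positive constants, $H(y)=E-m$. This proves the "if" part of Theorem 1.

Identity (5) is classical. It expresses the conformal covariance of $K$, familiar from the sharp Hardy-Littlewood-Sobolev inequality [15]. What we add is its reading as the dispersion relation of a stochastic motion.

### B. Uniqueness of the microscopic law

An isotropic flight is determined by the rates $\lambda_l$ at which spherical harmonics of degree $l$ relax. The operator $K$ has the classical eigenvalues $(d-2)/(2l+d-2)$, so its flight has

$$
\lambda_l=\frac{2lm}{2l+d-2}.\tag{8}
$$

Appendix A makes the order-by-order dependence noted in Ref. [7] into an explicit comparison. Take two flights, neither confined to a line, whose rates first differ at $l=n$. Then

$$
H(y)-H'(y)=\frac{C_{n,d}}{(\lambda_1\cdots\lambda_{n-1})^2}\Big(\frac1{\lambda_n}-\frac1{\lambda_n'}\Big)|y|^{2n}+O(|y|^{2n+2}),\tag{9}
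$$

with $C_{n,d}>0$. The first departure from Eq. (8) therefore fixes the order at which Lorentz symmetry fails.

For example, take $d=3$ and match the mass by $\lambda_1=2m/3$. The leading violation is $+|y|^4/(20m^3)$ for uniform scattering and $-3|y|^4/(20m^3)$ for angular diffusion. Appendix C shows that uniqueness is lost if one allows confinement to a line, memory, or anisotropy.

### C. Lorentz symmetry before the limit

The selected motion has an exact symmetry at finite $\epsilon$, where its jump rate is $m/\epsilon$. Write its successive free flights as null vectors $k_j=t_j(1,v_j)$. The Minkowski length $\tau_j$ of $k_{j-1}+k_j$ satisfies

$$
\tau_j^2=t_{j-1}t_j|v_{j-1}-v_j|^2,
$$

and $d\omega(k)=t^{d-2}dt\,d\nu(v)$ is the invariant measure on the light cone. Given $k_0$, the law of $k_1,\dots,k_n$ is

$$
\prod_{j=1}^n\frac{m}{\epsilon}\,\frac{e^{-mt_j/\epsilon}\,dt_j\,d\nu(v_j)}{|v_{j-1}-v_j|^{d-2}}
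=\Big(\frac{t_0}{t_n}\Big)^{\frac d2-1}e^{-\frac m\epsilon\sum_{j=1}^n t_j}\prod_{j=1}^n\frac m\epsilon\,\frac{d\omega(k_j)}{\tau_j^{\,d-2}}.\tag{10}
$$

Now condition on $k_0$, $k_n$ and the total displacement. The prefactor on the right becomes constant, and the remaining weight is Lorentz invariant. By Theorem 1, a flight in our class that is Lorentz invariant in the limit already has Lorentz-covariant bridges before the limit.

## III. Entropy evolution without translational symmetry

We now let the medium vary in space and time. Between jumps the particle follows

$$
\dot X=V(X,t)+\sigma(X,t)\,v .
$$

Its direction jumps with kernel $K$ at rate $M(X,t)/\epsilon$. It is absorbed at rate $[U(X,t)+a(X,t)\cdot v]/\epsilon$.

We assume that the coefficients are smooth on $\mathbb R^d\times[0,T]$ and bounded together with their first derivatives. We also assume that $M>0$, that $1/M$ and the matrix $\sigma^{-1}$ are bounded, and that $U\ge|a|$. The density with respect to $dx\,d\nu$ obeys

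$$
\frac{\partial P}{\partial t}+\nabla\cdot\big[(V+\sigma v)P\big]=\frac1\epsilon\big[M(K-1)-U-a\cdot v\big]P .\tag{11}
$$

Probability is conserved when $U=0$ and $a=0$.

The relevant Legendre-Fenchel pair is

$$
H(x,t,y)=V\cdot y+\sqrt{M^2+|\sigma^{\mathsf T}y-a|^2}-M-U,\tag{12}
$$

$$
L(x,t,\dot x)=M\Big(1-\sqrt{1-|\xi|^2}\Big)+U+a\cdot\xi,\qquad \xi=\sigma^{-1}(\dot x-V),\tag{13}
$$

with $L=+\infty$ for $|\xi|>1$.

### A. Determinism beyond the singularity

**Theorem 2.** *Let $\phi_0$ be $C^1$ with bounded gradient, let $P(x,v,0)=e^{-\phi_0(x)/\epsilon}$, and fix $t\in(0,T]$.*

*(a) As $\epsilon\to0$, $-\epsilon\log P(x,v,t)$ converges, uniformly in $v$ and locally uniformly in $x$, to*

$$
\phi(x,t)=\min_{q(t)=x}\Big\{\phi_0(q(0))+\int_0^tL(q,s,\dot q)\,ds\Big\}.\tag{14}
$$

*This function is a viscosity solution [16] of $\partial_t\phi+H(x,t,\nabla\phi)=0$.*

*(b) For almost every $x$, $\phi(\cdot,t)$ is differentiable at $x$. At each such $x$, let $q$ solve Hamilton's equations for (12) with final position $x$ and final momentum $\nabla\phi(x,t)$. Conditioned on arrival at $(x,v)$ at time $t$, the probability that $\sup_{s\le t}|X(s)-q(s)|\ge\delta$ is exponentially small in $1/\epsilon$, for every $\delta>0$.*

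An integrable initial weight can be normalized. This shifts $\phi$ by a constant and changes no conditional law.

The proof is in Appendix B. No smallness of $t$ is needed, and no regularizing term is added by hand. After a singularity forms, competing histories occur only for endpoints in the singular set, which has measure zero.

### B. Gravitational and electromagnetic fields

Fix $m>0$, and define a metric and a one-form by

$$
g=\frac{M^2}{m^2}\Big(-dt^2+|\sigma^{-1}(dx-V\,dt)|^2\Big),\qquad
A=(M+U)\,dt+a\cdot\sigma^{-1}(dx-V\,dt).\tag{15}
$$

Equation (13) then reads $L\,dt=-m\,d\tau+A$, where $\tau$ is the proper time of $g$. The HJE is the positive-energy branch of

$$
g^{\alpha\beta}(\partial_\alpha\phi-A_\alpha)(\partial_\beta\phi-A_\beta)=-m^2 .\tag{16}
$$

The histories in Theorem 2(b) therefore obey the Lorentz force law in the spacetime $g$. They are timelike, although every microscopic path is lightlike.

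Conversely, every pair $(g,A)$ with spacelike time slices is obtained, subject to the bounds assumed above. Write

$$
g=-N^2dt^2+\gamma_{ij}(dx^i+\beta^idt)(dx^j+\beta^jdt),\qquad A=A_0\,dt+\mathbf A\cdot dx,
$$

and choose

$$
M=mN,\quad V=-\beta,\quad\sigma=N\gamma^{-1/2},\quad a=\sigma^{\mathsf T}\mathbf A,\quad U=A_0+\mathbf A\cdot V-M .
$$

The gauge change $A\to A+C\,dt$ with a large constant $C$ ensures $U\ge|a|$. It multiplies the weights of all surviving paths by the same factor.

Free fall in a metric with $N=1$ needs no absorption. For $M=m$, $U=0$ and $a=0$, the form $A=m\,dt$ is pure gauge, and the histories are geodesics. For instance, $d=3$, $\sigma=1$ and $V=-\sqrt{r_s/r}\,\hat{\mathbf r}$, smoothed near $r=0$, give the Schwarzschild metric in Painlevé-Gullstrand coordinates.

### C. The Newtonian limit

Restore the speed by setting $M=mc^2$ and replacing $(\sigma,a)$ with $(c\sigma,ca)$. With $p=\sigma^{\mathsf T}y-a$,

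$$
H=V\cdot y+\frac{|p|^2}{2m}-U-\Delta,\qquad 0\le\Delta\le\frac{|p|^4}{8m^3c^2}.\tag{17}
$$

The constant added to $U$ to keep the absorption rate nonnegative does not affect the motion. As $c\to\infty$ we obtain Newtonian mechanics with scalar and vector potentials. Without absorption this is the Hamiltonian $V\cdot y+y\cdot Dy$ of Ref. [2], with $D=\sigma\sigma^{\mathsf T}/2m$.

## IV. Hamilton's principle

For a path $q$ on $[0,T]$ let $I[q]=\int_0^TL(q,t,\dot q)\,dt$. Set $I[q]=\infty$ if $q$ is not absolutely continuous or if $q(0)\ne x_0$. Write $\mathbb P^*$ for probability restricted to the event of no absorption.

**Theorem 3.** *Let the motion of Sec. III start at points $x_\epsilon\to x_0$, with arbitrary initial directions. For every closed set $F$ and open set $G$ of paths, in the uniform topology,*

$$
\limsup_{\epsilon\to0}\epsilon\log\mathbb P^*\{X\in F\}\le-\inf_FI,\qquad
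\liminf_{\epsilon\to0}\epsilon\log\mathbb P^*\{X\in G\}\ge-\inf_GI .\tag{18}
$$

The entropy of a history is thus minus its relativistic action. In the case of free fall above,

$$
I[q]=m\big(T-\tau[q]\big).\tag{19}
$$

The entropic cost of a worldline is the mass times the amount by which its clock lags behind that of the medium. Between fixed events, maximum entropy is maximum proper time.

## V. Imaginary scale and Majorana's wave equation

Reference [2] passes from diffusion to Schrödinger's equation through an imaginary perturbation. Here the corresponding step is $\epsilon\to i\epsilon$ in the homogeneous form of Eq. (11). With $\Psi=e^{-imt/\epsilon}P$ it gives

$$
i\epsilon\Big(\frac{\partial}{\partial t}+v\cdot\nabla\Big)\Psi=mK\Psi .\tag{20}
$$

Since $K$ is bounded and symmetric, this evolution is unitary on $L^2(dx\,d\nu)$.

By Eq. (7), $\Psi=e^{i(y\cdot x-Et)/\epsilon}h_y(v)$ is a solution when $E=\sqrt{m^2+|y|^2}$. Superpositions of these waves satisfy the Klein-Gordon equation with $\hbar=\epsilon$. At small momentum they reduce to Schrödinger waves with $D=1/2m$.

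For $d=3$, $K$ has eigenvalues $1/(2l+1)$. Expand $\Psi=\sum\sqrt{l+1/2}\,\chi_{l\mu}Y_{l\mu}$, and multiply the $(l,\mu)$ component of Eq. (20) by $\sqrt{l+1/2}$. The result is

$$
i\epsilon\,\Gamma^\alpha\partial_\alpha\chi=\frac m2\chi,\qquad \Gamma^0=l+\frac12,\qquad
\langle l+1,\mu|\Gamma^3|l,\mu\rangle=\frac12\sqrt{(l+1)^2-\mu^2}.\tag{21}
$$

Here we used

$$
\langle Y_{l+1,\mu},v_3Y_{l\mu}\rangle^2=\frac{(l+1)^2-\mu^2}{(2l+1)(2l+3)}.
$$

The matrix $\Gamma^3$ is symmetric with no other entries, and $\Gamma^1,\Gamma^2$ follow from it by rotation.

Up to the phases of the basis vectors, these are the matrices of Majorana's relativistic equation for integer spin [17]. Its masses are $m/(2l+1)$, and it is known to have spacelike solutions as well. A similar inverse relation between mass and spin arises in classical models on null curves [18]. Equation (20) gives a $3+1$ dimensional counterpart of Ref. [12] based on a positive probability measure, with Majorana's equation in the place of Dirac's.

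## VI. Discussion

Both questions of the Introduction have definite answers for memoryless isotropic flights. Relativistic mechanics emerges exactly, and its Hamiltonian determines the underlying stochastic law. The connection between diffusion and mass suggested in Ref. [2] takes a concrete form: in a homogeneous medium, the Compton frequency $mc^2/\epsilon$ is the scattering rate.

The scope of these results should be kept in mind. The fields $g$ and $A$ are prescribed, and we do not derive their dynamics. As in Ref. [2], the second-order equation of motion describes conditioned histories. Without absorption or conditioning, the limiting motion simply follows the drift $V$.

## Appendix A: Proof of uniqueness in Theorem 1

**Relaxation rates.** Let $\Pi_l$ be the projection of $L^2(\nu)$ onto spherical harmonics of degree $l$. Let $G_l$ be the Gegenbauer polynomial normalized by $G_l(1)=1$. The average of a degree-$l$ harmonic $Y(w)$ over the rotations fixing $v$ is $Y(v)G_l(v\cdot w)$ [19]. By isotropy, the transition semigroup therefore multiplies $Y$ by

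$$
\mathbb E\,G_l\big(v(0)\cdot v(t)\big)=e^{-\lambda_lt}.\tag{A1}
$$

The exponential form follows from continuity and the semigroup property, and $\lambda_l\ge0=\lambda_0$. The generator on $L^2(\nu)$ is thus the self-adjoint operator $-\Lambda$, where $\Lambda=\sum_l\lambda_l\Pi_l$. Polynomials are dense in $C(\mathbb S)$, so the rates determine the process.

Laplace's integral [19] states that $G_l(u)$ is the mean of $(u+iz\sqrt{1-u^2})^l$, where $z$ is a coordinate of a uniform point on the unit sphere of $\mathbb R^{d-1}$. For all $l\ge1$, $|G_l(u)|$ is therefore at most the mean of $\sqrt{u^2+(1-u^2)z^2}$. Since $d\ge3$, this mean is less than one when $|u|<1$. If the flight is not confined to a line, Eq. (A1) gives

$$
\kappa:=\inf_{l\ge1}\lambda_l>0 .
$$

**The Hamiltonian as an eigenvalue.** Put $y=se$ with $|e|=1$ and $s>0$. Let $u=e\cdot v$ and $B=su-\Lambda$. The Feynman-Kac formula gives $\mathbb E\,e^{y\cdot X(t)}=\langle1,e^{tB}1\rangle$, so the limit (2) exists by the spectral theorem.

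For bounded $f$, positivity of $e^{tB}$ gives $\langle f,e^{tB}f\rangle\le\|f\|_\infty^2\langle1,e^{tB}1\rangle$. Such $f$ are dense, so $H=\sup\operatorname{spec}B$. In particular $0\le H\le s$.

For any $\delta>0$ there is a normalized polynomial $f$ with $\langle f,uf\rangle\ge1-\delta$. Hence $H\ge s(1-\delta)-\langle f,\Lambda f\rangle$, and

$$
H(se)/s\to1\qquad(s\to\infty).\tag{A2}
$$

Now let $s<\kappa$. On functions of mean zero, the quadratic form of $B$ is at most $s-\kappa<0$. By the min-max principle, $H$ is a simple eigenvalue. Choose a real unit eigenvector $f$ with nonnegative mean, so that

$$
(\Lambda+H)f=s\,uf .\tag{A3}
$$

Write $f_l=\Pi_lf$ and $f_{\ge l}=\sum_{k\ge l}f_k$. Multiplication by $u$ has norm one and changes the degree by $\pm1$. Projecting Eq. (A3) and using $H\ge0$ gives, for $l\ge1$,

$$
\kappa\|f_{\ge l}\|\le\|\Lambda f_{\ge l}\|\le s\|f_{\ge l-1}\| .
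$$

Both $\|f_{\ge l}\|$ and $\|\Lambda f_{\ge l}\|$ are therefore $O(s^l)$, and $f_0=1+O(s^2)$.

The degree-zero part of Eq. (A3) gives $H=O(s^2)$. Its degree-$l$ part gives

$$
(\lambda_l+H)f_l=s\,\Pi_l(uf_{l-1})+O(s^{l+2}).
$$

Since $\Pi_l(u\,\Pi_{l-1}u^{l-1})=\Pi_lu^l$, induction yields

$$
f_l=\frac{s^l\,\Pi_lu^l}{\lambda_1\cdots\lambda_l}+O(s^{l+2}).\tag{A4}
$$

**Comparison of two flights.** Let primes refer to a second flight not confined to a line, whose rates first differ from those of the first at $l=n$. Pair Eq. (A3) with $f'$, pair its primed version with $f$, and subtract:

$$
(H-H')\langle f,f'\rangle=\langle f,\Lambda'f'\rangle-\langle\Lambda f,f'\rangle
=(\lambda_n'-\lambda_n)\langle f_n,f_n'\rangle+O(s^{2n+2}).
$$

The degrees below $n$ cancel, and those above $n$ are controlled by the tail bounds. Inserting Eq. (A4) and $\langle f,f'\rangle=1+O(s^2)$ proves Eq. (9), with $C_{n,d}=\|\Pi_nu^n\|^2$. This constant is positive because the expansion of $u^n$ in $G_0,\dots,G_n$ must contain $G_n$. For $d=3$ it equals $[n!/(2n-1)!!]^2/(2n+1)$.

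Suppose finally that $H$ has the form (4). Equation (A2) forces $c=1$, and $H=O(s^2)$ forces $E_0>0$. By Sec. II A, the flight generated by $E_0(K-1)$ has the same Hamiltonian. By Eq. (9), the two flights have the same rates, so they coincide. ∎

## Appendix B: Proofs of Theorems 2 and 3

We use the standard exponential change of measure of large deviation theory [3–5,20]. Equation (7) makes it explicit.

All paths have a common Lipschitz constant. For small $\epsilon$ they lie in a fixed compact set $\mathcal C$ of Lipschitz paths. Write $B_\delta(q)$ for the open ball of radius $\delta$ about $q$ in the uniform norm.

**Change of measure.** Fix a $C^1$ function $y(t)$, and set

$$
p=\sigma^{\mathsf T}y-a,\qquad E=\sqrt{M^2+|p|^2},\qquad h(x,t,v)=(E-p\cdot v)^{-d/2}.
$$

The function $\log h$ and its first derivatives in $(x,t)$ are bounded.

Let $\mathbb Q_y$ be the law of the motion without absorption in which the intensity of a jump $v\to w$ is multiplied by $h(x,t,w)/h(x,t,v)$. By Eq. (7), its total jump rate is $(E-p\cdot v)/\epsilon$. Comparing the densities of jump times and directions gives

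$$
\frac{d\mathbb Q_y}{d\mathbb P^*}=\prod_{\text{jumps}}\frac{h(X,t,v(t+))}{h(X,t,v(t-))}\,
\exp\Big\{-\frac1\epsilon\int_0^T\big(E-p\cdot v-M-U-a\cdot v\big)\,dt\Big\}.
$$

The product telescopes to

$$
\frac{h|_{t=T}}{h|_{t=0}}\exp\Big\{-\int_0^T(\partial_t+\dot X\cdot\nabla)\log h\,dt\Big\},
$$

which lies between positive constants independent of $\epsilon$. By Eq. (12), the integrand in the first exponential equals $H(X,t,y)-y\cdot\dot X$. Thus

$$
C_y^{-1}e^{J_y[X]/\epsilon}\le\frac{d\mathbb Q_y}{d\mathbb P^*}\le C_y\,e^{J_y[X]/\epsilon},\qquad
J_y[q]=\int_0^T\big(y\cdot\dot q-H(q,t,y)\big)\,dt .\tag{B1}
$$

Integration by parts shows that $J_y$ is continuous on $\mathcal C$. Moreover,

$$
\sup_yJ_y[q]=\int_0^TL(q,t,\dot q)\,dt\qquad(q\in\mathcal C).\tag{B2}
$$

The inequality "$\le$" is that of Fenchel and Young. For "$\ge$", maximize the integrand pointwise over $|y|\le R$. The maximizer is unique, hence measurable, and it is an almost-everywhere limit of uniformly bounded smooth functions. Then let $R\to\infty$ by monotone convergence. In particular, $I$ is lower semicontinuous.

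**Upper bound.** Since $\mathbb Q_y$ is a probability measure, Eqs. (B1) and (B2) give

$$
\lim_{\delta\to0}\limsup_{\epsilon\to0}\epsilon\log\mathbb P^*\big(B_\delta(q)\big)\le-I[q].\tag{B3}
$$

If $q(0)\neq x_0$, the probability is eventually zero. Covering $F\cap\mathcal C$ by finitely many such balls proves the first bound in Eq. (18).

**Lower bound.** First let $q(0)=x_0$ and $\dot q=V+\sigma\xi(t)$, with $\xi$ smooth and $|\xi|<1$. Define $y(t)$ along $q$ by

$$
\sigma^{\mathsf T}y-a=\frac{M\xi}{\sqrt{1-|\xi|^2}}.
$$

Then $\dot q=\partial_yH(q,t,y)$ and $J_y[q]=I[q]$.

By Eqs. (B1) and (B3), $\mathbb Q_y$ satisfies the bound (B3) with $I-J_y\ge0$ in place of $I$. This difference vanishes at $q'$ only if $q'(0)=x_0$ and $\dot q'=\partial_yH(q',t,y(t))$ almost everywhere. That equation has a Lipschitz right side, so $q'=q$.

Every other point of $\mathcal C$ thus has a neighborhood of exponentially small $\mathbb Q_y$-probability. By compactness, $\mathbb Q_y(B_\delta(q))\to1$ for every $\delta>0$. Equation (B1), applied to arbitrarily small balls, now gives

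$$
\liminf_{\epsilon\to0}\epsilon\log\mathbb P^*\big(B_\delta(q)\big)\ge-I[q].\tag{B4}
$$

A general path of finite action has a measurable $\xi$ with $|\xi|\le1$. Approximate $\xi$ almost everywhere by smooth $\xi_n$ with $|\xi_n|<1$. The corresponding paths converge uniformly, by Gronwall's inequality. Their actions converge because (13) is bounded and continuous in $(x,t,\xi)$ for $|\xi|\le1$. Hence Eq. (B4) holds for every path of finite action, which proves Theorem 3. ∎

**The entropy.** Consider a surviving history on $[0,t]$ with jump times $t_j$ and directions $v_0,\dots,v_n$. Its weight is

$$
e^{-\phi_0(X(0))/\epsilon}\,dX(0)\,d\nu(v_0)\;
e^{-\frac1\epsilon\int_0^t(M+U+a\cdot v)\,ds}
\prod_{j=1}^n\frac{M(X(t_j),t_j)}{\epsilon\,|v_{j-1}-v_j|^{d-2}}\,dt_j\,d\nu(v_j).
$$

Change variables from $X(0)$ to $x=X(t)$. The Jacobian is

$$
R=\exp\Big\{-\int_0^t\nabla\cdot(V+\sigma v)\,ds\Big\},
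$$

which lies between positive constants independent of $\epsilon$.

Because the kernel is symmetric, the weight can be read backward in time. Let $Y(s)$ be the motion started at $(x,v)$ with coefficients $(-V,-\sigma,M,U,a)$ evaluated at time $t-s$. Then

$$
P(x,v,t)=\mathbb E^*_{x,v}\big[R\,e^{-\phi_0(Y(t))/\epsilon}\big].\tag{B5}
$$

The conditional law of the history is the law of $s\mapsto Y(t-s)$, reweighted by $R\,e^{-\phi_0(Y(t))/\epsilon}$ and normalized.

Theorem 3 applies to $Y$, and its action is that of the reversed path. Varadhan's lemma [20] states that under (18), $-\epsilon\log\mathbb E^*e^{-\Phi/\epsilon}\to\min(\Phi+I)$ for continuous $\Phi$ bounded on $\mathcal C$. It gives

$$
-\epsilon\log P(x_\epsilon,v_\epsilon,t)\to\phi(x,t)
$$

for all $x_\epsilon\to x$ and arbitrary $v_\epsilon$. This is the convergence claimed in part (a).

The function (14) is the value function of a control problem with compact control set $\{|\xi|\le1\}$ and Lipschitz data. It is therefore locally Lipschitz and a viscosity solution of the HJE [21]. The boundedness of $\phi_0$ assumed in Ref. [21] is immaterial here, since the speed is finite.

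**Determinism.** By Eq. (B5) and the upper bound in Eq. (18), the conditional laws concentrate exponentially on the minimizers in Eq. (14). It remains to identify these.

Let $\ell(x,t,\xi)$ denote the right side of Eq. (13). Pontryagin's principle with a free endpoint [22] assigns to each minimizer a momentum $y(s)$ such that

$$
y(0)=\nabla\phi_0(q(0)),\qquad \dot y=-\partial_x\big[y\cdot(V+\sigma\xi)-\ell\big],
$$

and $\xi(s)$ maximizes the bracket for almost every $s$. The unique maximizer is $\xi=p/\sqrt{M^2+|p|^2}$. Hence $(q,y)$ solves Hamilton's equations, and $|\xi|<1$.

Keep this control fixed and move the endpoint to $x'$. The resulting cost $c(x')$ satisfies $c(x')\ge\phi(x',t)$, with equality at $x$. Along the variation $\delta q$,

$$
\frac{d}{ds}(y\cdot\delta q)=\partial_x\ell\cdot\delta q ,
$$

so $\nabla c(x)=y(t)$. If $\phi(\cdot,t)$ is differentiable at $x$, it follows that $y(t)=\nabla\phi(x,t)$. Hamilton's equations then determine the minimizer uniquely. Rademacher's theorem gives differentiability almost everywhere, which completes Theorem 2. ∎

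## Appendix C: The role of the hypotheses in Theorem 1

**Confinement.** Let $v$ reverse at rate $m$, so that the motion is Kac's process on a random line. Its Hamiltonian (2) is

$$
\max_{v\in\mathbb S}\sqrt{m^2+(y\cdot v)^2}-m=\sqrt{m^2+|y|^2}-m .
$$

**Memory.** For $d=3$, let the directions be independent and uniform, and let the flight times $t$ have density $m^2te^{-mt}$ [10]. For one flight,

$$
\mathbb E\,e^{(y\cdot v-H)t}=\frac{m^2}{(m+H)^2-|y|^2}.
$$

The renewal condition that this equal one is again the mass shell.

**Anisotropy.** A proper subgroup of the Lorentz group suffices to enforce the mass shell, as in very special relativity [23]. We use this idea to construct other kernels.

Let $\zeta$ be a stereographic coordinate on $\mathbb S$. Let $\Omega$ be a positive, continuous, even, nonconstant function on the unit sphere of $\mathbb R^{d-1}$. Define $K_\Omega$ by multiplying the kernel of $K$ by $\Omega$, evaluated at the direction of $\zeta(v)-\zeta(w)$.

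Let $\Phi$ be a Möbius map that acts on $\zeta$ by a translation and a dilation, and let $j$ be its conformal factor on $\mathbb S$. It preserves the factor $\Omega$, has Jacobian $j^{d-1}$, and satisfies $|\Phi v-\Phi w|^2=j(v)j(w)|v-w|^2$. A change of variables gives

$$
K_\Omega\big[j^{d/2}f\circ\Phi\big]=j^{d/2-1}(K_\Omega f)\circ\Phi .\tag{C1}
$$

These maps act transitively on the open unit ball, and $j=(1-|b|^2)/|v-b|^2$ with $b=\Phi^{-1}(0)$. By Eq. (6), we can arrange $j=m/(E-y\cdot v)$ for any $y$.

The operator $K_\Omega$ is symmetric and compact, with a positive kernel. Its top eigenvalue therefore has a positive eigenfunction $f_0$, and we rescale $\Omega$ to make this eigenvalue one. The function $f_0$ is bounded because a power of $K_\Omega$ has a bounded kernel. It is bounded away from zero because the kernel of $K_\Omega$ is.

Then $\tilde K=f_0^{-1}K_\Omega f_0$ is a Markov kernel. By Eq. (C1), the function $h=j^{d/2}(f_0\circ\Phi)/f_0$ satisfies $m\tilde Kh=(E-y\cdot v)h$. As in Sec. II A, the generator $m(\tilde K-1)$ has the relativistic Hamiltonian. Finally $\tilde K\ne K$, because $\tilde K(v,w)\tilde K(w,v)=\Omega^2|v-w|^{4-2d}$.
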